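# The MacWilliams extension property for arbitrary weighted posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Kan and Han characterized the MacWilliams extension property (MEP) for weighted poset metrics over module alphabets when the poset is hierarchical or all weights equal 1. We remove this restriction. Under their hypothesis on the alphabets, we give an explicit criterion for every finite poset, every positive weight function and every ring. We also determine the weighted posets with the unique decomposition property, and the weighted poset metrics that are Fourier-reflexive or admit a MacWilliams identity.

## 1. Introduction

### 1.1 Setting

Let $P=(\Omega,\le)$ be a finite nonempty poset and let $\omega:\Omega\to\mathbb R_{>0}$. For $U\subseteq\Omega$, write ${\downarrow}U$ for the ideal generated by $U$, and put $\omega(U)=\sum_{i\in U}\omega(i)$. Let $G$ be the group of automorphisms of $P$ that preserve $\omega$. The pair $(P,\omega)$ has the *unique decomposition property* (UDP) if any two ideals of equal weight lie in one $G$-orbit.

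Let $S$ be a ring with identity, and let $H=\prod_{i\in\Omega}H_i$ be a product of left $S$-modules. For $x\in H$, put
$$\langle x\rangle={\downarrow}\operatorname{supp}x,\qquad \operatorname{wt}(x)=\omega(\langle x\rangle).$$
We say that $H$ has the *MEP* if every weight-preserving homomorphism from a submodule of $H$ to $H$ extends to a weight-preserving automorphism of $H$.

A module $M$ is *strong pseudo-injective* if every injective homomorphism from a submodule of $M$ to $M$ extends to an automorphism. It is *$N$-injective* if every homomorphism from a submodule of $N$ to $M$ extends to $N$. As in [1], we use the following hypothesis.

> **(C)** Some nonzero module embeds in every $H_i$.

This holds if the $H_i$ are positive powers of one nonzero module. It also holds for all nonzero modules over an Artinian simple ring.

### 1.2 Previous results

For $\omega\equiv1$ over a finite Frobenius ring, Barra and Gluesing-Luerssen [4] proved that the MEP holds exactly when $P$ is hierarchical. Weighted hierarchical posets were studied by Etzion, Firer and Machado [5] and by Machado and Firer [6]. The strongest results I know are those of Xu, Kan and Han.

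* Under (C), **if $P$ is hierarchical or $\omega\equiv1$**, the MEP is characterized in terms of the MEP for Hamming weight. The criterion is explicit over Artinian simple rings [1, Theorems 6.2 and 6.4, Corollary 6.1].
* For finite alphabets, the UDP together with a condition on the sizes $|H_i|$ implies Fourier-reflexivity [2, Theorem 3.1]. The converse is known **if $\omega\equiv1$** [3], or **if $P$ is hierarchical and $\omega$ is integer-valued** [2].

We use two facts from [1] that hold for arbitrary $(P,\omega)$. Let $\operatorname{len}(i)$ be the largest size of a chain with greatest element $i$. A *layer* is a class of elements having the same values of both $\operatorname{len}$ and $\omega$. Layers are $G$-invariant antichains.

**Fact 1** [1, Corollary 3.1]. If all $H_i\ne0$ and $\varphi$ is a weight-preserving automorphism of $H$, then some $\lambda\in G$ satisfies $\langle\varphi(x)\rangle=\lambda\langle x\rangle$ for all $x$.

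**Fact 2** [1, Theorem 6.1(2)]. Under (C), the MEP implies the UDP and condition (M2) of Theorem A below.

### 1.3 New results

The *profile* of an ideal $I$ is the list of the numbers $|I\cap A|$, where $A$ runs over the layers. Write $[n]=\{1,\dots,n\}$.

**Definition.** A *bundle* of width $n$ and height $s$ is a union $X=X_1\cup\dots\cup X_s$ of distinct layers that can be labelled $X_t=\{(t,i):i\in[n]\}$ so that the following hold.

* **(B1)** For $u<v$, the relation $R_{uv}=\{(i,j):(u,i)<(v,j)\}$ is equality ($i=j$), inequality ($i\ne j$), or all of $[n]^2$. Each $R_{t,t+1}$ is neither empty nor all of $[n]^2$.
* **(B2)** For every $t$, each $z\notin X$ is above all of $X_t$, below all of $X_t$, or incomparable with all of $X_t$.

The pair $(P,\omega)$ is *bundled* if $\Omega$ is a disjoint union of bundles and ideals of equal weight have equal profiles.

Call two layers *linked* if they are distinct and some, but not all, pairs of elements taken one from each are comparable. In a bundled poset, the bundles are the connected components of the linking relation, so they are uniquely determined. In width 2 we always label so that every $R_{t,t+1}$ is equality.

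If $T$ is a finite simple $S$-module, then $\operatorname{End}_S(T)$ is a finite field. Let $q_T$ be its order, and define $d_T$ by $|T|=q_T^{d_T}$. For any module $M$, put
$$\nu(M)=\min\Big\{\prod_{j=1}^{d_T}(1+q_T^{\,j})\ :\ T\text{ finite and simple},\ T^{d_T+1}\text{ embeds in }M\Big\},$$
with $\min\emptyset=\infty$. Note that $\nu(M)\ge3$.

**Theorem A.** *Let $S$ and $(P,\omega)$ be arbitrary, and assume (C). Then $H$ has the MEP if and only if the following hold.*

* **(M1)** *$(P,\omega)$ is bundled.*
* **(M2)** *Each $H_i$ is strong pseudo-injective; $H_i$ is $H_j$-injective whenever $i<j$; and $H_i\cong H_j$ whenever $i$ and $j$ lie in the same layer.*
* **(M3)** *For every layer $A$ and $i\in A$, we have $|A|<\nu(H_i)$.*
* **(M4)** *Every bundle $X$ of height at least 2 has height 2 and width 2. Moreover, if $M_1$ and $M_2$ are the alphabets of its lower layer $X_1$ and upper layer $X_2$, then:*
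  * *(a) every $z\notin X$ that is above $X_1$ is also above $X_2$;*
  * *(b) every nonzero homomorphism from a submodule of $M_1$ to $M_2$ is injective.*

In a hierarchical poset no layers are linked, so (M4) is vacuous. Theorem A then recovers [1, Theorem 6.2(4)], with its Hamming-weight condition made explicit.

For the second theorem, let the $H_i$ be finite abelian groups. The *dual* of a partition of $H$ is the partition of the character group in which two characters are equivalent when they have the same sum over every block. A partition is *Fourier-reflexive* if it equals its double dual [10].

**Theorem B.** *Let $(P,\omega)$ be arbitrary, and let the $H_i$ be nonzero finite abelian groups. The following are equivalent.*

1. *The partition of $H$ by weight is Fourier-reflexive.*
2. *The distance relations form an association scheme. That is, $|\{y:\operatorname{wt}(y)=\alpha,\ \operatorname{wt}(x-y)=\beta\}|$ depends only on $\alpha$, $\beta$ and $\operatorname{wt}(x)$.*
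3. *$(P,\omega)$ is bundled, and $|H_i|$ is constant on each layer.*
4. *$(P,\omega)$ has the UDP, and $|H_i|$ is constant on each layer.*

*In particular, taking every $H_i=\mathbb Z/2$, a weighted poset has the UDP if and only if it is bundled.*

The implications (4)⇒(1)⇒(2) are known. The new part is (2)⇒(3)⇒(4).

Section 2 proves Theorem B. Sections 3 and 4 supply two algebraic ingredients, Section 5 proves Theorem A, and Section 6 gives consequences.

## 2. Proof of Theorem B

The implication (4)⇒(1) is [2, Theorem 3.1].

The implication (1)⇒(2) is standard, and we recall why. Let $\mathcal A$ be the space of complex functions on $H$ that depend only on weight. Let $\mathcal A'$ be the space of functions constant on the blocks of the dual partition. The Fourier transform maps $\mathcal A$ injectively into $\mathcal A'$ and, by reflexivity, $\mathcal A'$ injectively into $\mathcal A$. It therefore maps $\mathcal A$ onto $\mathcal A'$. Since $\mathcal A'$ is closed under pointwise products, $\mathcal A$ is closed under convolution. This is (2).

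### 2.1 The implication (3)⇒(4)

**Lemma 1.** *Suppose $(P,\omega)$ is bundled. Then $G$ is a direct product of symmetric groups, one for each bundle, acting on that bundle by $(t,i)\mapsto(t,\sigma(i))$. Moreover, $(P,\omega)$ has the UDP.*

*Proof.* By (B1) and (B2), these maps belong to $G$. Conversely, an element of $G$ preserves each layer. It also preserves each $R_{t,t+1}$, so it acts by the same permutation on all layers of a bundle.

Let $I,J$ be ideals of equal weight, and hence of equal profile. Fix a bundle of width $n$. Put $I_t=\{i:(t,i)\in I\}$ and define $J_t$ likewise. We need one permutation that carries every $I_t$ to $J_t$.

Only the indices $t$ with $0<|I_t|=|J_t|<n$ matter. Call these *split*. If $u<v$ are split, then $R_{uv}\ne[n]^2$, because $I$ is an ideal. If $R_{uv}$ is equality, then $I_u\supseteq I_v$. If it is inequality, then $I_v$ is a singleton and $I_u$ is its complement. The same statements hold for $J$.

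If all relations between split indices are equalities, then the split $I_t$ and the split $J_t$ form two nested families with the same sizes. The required permutation then exists.

Otherwise, fix split $u<v$ for which $R_{uv}$ is inequality. No nonempty proper subset of $[n]$ is comparable under inclusion with both $I_u$ and its complement $I_v$. So every other split index $t$ is related by inequality to $u$ or to $v$. Accordingly, $(I_t,J_t)$ equals $(I_v,J_v)$ or $(I_u,J_u)$. Any permutation carrying $I_v$ to $J_v$ now works. ∎

### 2.2 The implication (2)⇒(3)

Assume (2), so that $\mathcal A$ is closed under convolution. Write $H_U$ for the subgroup of words supported in $U$. A *sphere* is the set of all words of a given weight. Call a set *saturated* if it is a union of spheres.

We use two standard observations from the theory of Schur rings. First, the sum of two saturated sets is saturated, since it is the support of the convolution of their indicator functions. Hence a saturated set generates a saturated subgroup. Second, if $N$ is a saturated subgroup and $Y$ is a sphere, then $|(x+N)\cap Y|=(1_N*1_Y)(x)$. Consequently,
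$$\text{the set of weights occurring in }x+N\text{ depends only on }\operatorname{wt}(x).\tag{2.1}$$

**Step 1: weight determines profile.**

Put $\Omega_0=\emptyset$. Given $\Omega_r\ne\Omega$, let $A_{r+1}$ consist of the elements of least weight among the minimal elements of $\Omega\setminus\Omega_r$. Call this weight $w_{r+1}$, and put $\Omega_{r+1}=\Omega_r\cup A_{r+1}$. Each $\Omega_r$ is an ideal and each $A_r$ is an antichain. We take profiles with respect to the sets $A_r$ for now. Step 2 will show that these sets are the layers.

We prove by induction that $H_{\Omega_r}$ is saturated. This is clear for $r=0$, so suppose it holds for $r$. The largest weight in $x+H_{\Omega_r}$ is $\omega(\langle x\rangle\cup\Omega_r)$. By (2.1), the number
$$m_r(x)=\omega(\langle x\rangle\setminus\Omega_r)$$
depends only on $\operatorname{wt}(x)$. Thus $Y=\{x:m_r(x)=w_{r+1}\}$ is saturated.

Every nonempty ideal of $\Omega\setminus\Omega_r$ contains a minimal element of that poset. So $Y$ consists exactly of the words whose support outside $\Omega_r$ is a single element of $A_{r+1}$. These words generate $H_{\Omega_{r+1}}$, which completes the induction.

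We have
$$m_r(x)-m_{r+1}(x)=w_{r+1}\,|\langle x\rangle\cap A_{r+1}|,$$
and every ideal has the form $\langle x\rangle$. Hence ideals of equal weight have equal profiles. The converse is obvious.

Finally, let $a\in A_{r+1}$ and choose $x$ with support $\Omega_r\cup\{a\}$. Then
$$(1_Y*1_Y)(x)=|H_{\Omega_r}|\,(|H_a|-2).$$
The weight of $x$ does not depend on $a$. So $|H_a|$ is constant on $A_{r+1}$.

**Step 2: two regularity properties.**

Let $I,J$ be ideals of equal profile.

> **(R1)** If an ideal $D$ is a union of sets $A_r$, then ${\downarrow}(I\setminus D)$ and ${\downarrow}(J\setminus D)$ have equal profiles.

Indeed, $H_D$ is saturated by Step 1. If $\operatorname{supp}x=I$, the least weight in $x+H_D$ is $\omega({\downarrow}(I\setminus D))$. Now apply (2.1) and Step 1.

Applying (R1) with $D=\Omega_{r-1}$ to ideals $D\cup U$ gives:
$$\text{for }U\subseteq A_r,\text{ the profile of }{\downarrow}U\text{ depends only on }r\text{ and }|U|.\tag{2.2}$$

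> **(R2)** If $B=A_r$ is disjoint from $I$ and $J$, then $|\{b\in B:I\subseteq{\downarrow}b\}|=|\{b\in B:J\subseteq{\downarrow}b\}|$.

By (2.2), the ideals ${\downarrow}b$ for $b\in B$ share one profile. Any ideal with that profile contains some $b\in B$, and therefore equals ${\downarrow}b$. Thus
$$Y=\{y:\langle y\rangle={\downarrow}b\text{ for some }b\in B\}$$
is a sphere. The number of $y$ with $\langle y\rangle={\downarrow}b$ is
$$\kappa=(|H_b|-1)\prod_{i<b}|H_i|>0,$$
which does not depend on $b$.

Let $\langle x\rangle=I$ and $\langle y\rangle={\downarrow}b$. Then $(x-y)_b\ne0$, so $x-y\in Y$ if and only if $I\subseteq{\downarrow}b$. Therefore
$$(1_Y*1_Y)(x)=\kappa\,|\{b\in B:I\subseteq{\downarrow}b\}|,$$
and (R2) follows.

We can now identify the $A_r$ with the layers. By (2.2) for singletons and induction on $r$, the function $\operatorname{len}$ is constant on $A_r$. So each $A_r$ lies in a layer. Conversely, let $a,b$ lie in one layer, and put $D=\{i:\operatorname{len}(i)<\operatorname{len}(a)\}$. The ideals $D\cup\{a\}$ and $D\cup\{b\}$ have equal weights, so $a$ and $b$ lie in the same $A_r$.

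**Step 3: two layers.**

Let $A=A_r$ and $B=A_{r'}$ with $r<r'$. Consider the bipartite graph joining $a\in A$ to $b\in B$ when $a<b$. By (2.2) and (R2):

* for $U\subseteq B$, the number $|A\cap{\downarrow}U|$ depends only on $|U|$;
* for $V\subseteq A$, the number of $b\in B$ above all of $V$ depends only on $|V|$.

In particular, the graph is biregular. Say that each $b$ has degree $k$ and each $a$ has degree $l$.

Suppose $A$ and $B$ are linked, so that $0<k<|A|$ and $0<l<|B|$. By the second property, every $k$-subset of $A$ is the neighbourhood of the same positive number of elements of $B$. An $l$-subset $U$ of $B$ is the neighbourhood of exactly $|A|-|A\cap{\downarrow}(B\setminus U)|$ elements of $A$. By the first property this number is independent of $U$, and hence is positive. Therefore
$$|B|\ge\binom{|A|}{k}\ge|A|\ge\binom{|B|}{l}\ge|B|.$$
It follows that $|A|=|B|=n\ge2$, that $k\in\{1,n-1\}$, and that each $k$-subset occurs once. Thus **the graph between linked layers is a perfect matching or the complement of one.**

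For layers $A,B$, write $A\prec B$ if $a<b$ for some $a\in A$ and $b\in B$. By biregularity, $\prec$ is a strict partial order.

**Step 4: distinct layers $A,A'$ linked to the same layer $B$ are comparable under $\prec$.**

Suppose they are not. Then both are above $B$ or both are below $B$.

Let $D$ be the union of the layers strictly below $A$ or strictly below $A'$. The sets $D\cup\{a,a'\}$, for $a\in A$ and $a'\in A'$, are ideals with a common profile. By (R1), the ideals ${\downarrow}\{a,a'\}$ also have a common profile.

Let $N(a)$ denote the set of elements of $B$ comparable with $a$. If $B$ is below $A$ and $A'$, it follows that $|N(a)\cup N(a')|$ is constant. If $B$ is above them, (R2) shows that $|N(a)\cap N(a')|$ is constant. By biregularity, $|N(a)\cap N(a')|$ is constant in both cases.

This is impossible. For fixed $a$, the set $N(a)$ is a nonempty proper subset of $B$, while $N(a')$ runs over all singletons or over all complements of singletons.

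**Step 5: the components of the linking relation are bundles.**

If $A\prec B\prec A'$ and $A,A'$ are linked, then $B$ is linked to both. Otherwise, biregularity and transitivity would put all of $A$ below all of $A'$. Hence any two linked layers are joined by a chain of linked covering pairs for $\prec$.

By Step 4, a layer is linked to at most one of its upper covers and to at most one of its lower covers. Each component is therefore a chain $X_1\prec\dots\prec X_s$ in which consecutive layers are linked. Property (B2) holds because no outside layer is linked to any $X_t$.

By Step 3, the $X_t$ have a common size $n$. We can label them successively so that every $R_{t,t+1}$ is equality or inequality. We prove the rest of (B1) by induction on $v-u$.

Let $v-u\ge2$. The relation $R_{uv}$ contains the composite of $R_{u,v-1}$ and $R_{v-1,v}$. This composite is nonempty and invariant under simultaneous permutations of $[n]$. If it contains the inequality relation, then biregularity makes $R_{uv}$ inequality or $[n]^2$. Otherwise the composite is equality. If $n=2$, biregularity then makes $R_{uv}$ equality or $[n]^2$.

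It remains to treat $n\ge3$ when the composite is equality. Both factors must then be equality. Put $p=(v-1,1)$, and let $D$ be the union of the layers strictly below $X_u$. The ideals
$$D\cup{\downarrow}p\cup\{(u,j)\},\qquad j\ne1,$$
have a common profile. By (R1), so do the ideals ${\downarrow}\{p,(u,j)\}$ for $j\ne1$.

The only element of $X_v$ above $p$ is $(v,1)$. By (R2), the relation $(u,j)<(v,1)$ therefore holds for all $j\ne1$ or for none. So $(v,1)$ has $n$ lower neighbours in $X_u$ or exactly one. Since $R_{uv}$ is biregular and contains equality, it is $[n]^2$ or equality.

This proves (B1). Together with Step 1, it gives (3) and completes the proof of Theorem B. ∎

## 3. The isometry equation over an arbitrary module

Equation (3.1) below is Dyshko's isometry equation [7]. For finite alphabets, the ingredients of the next lemma are known. The construction goes back to Wood [8], the sharp bound for matrix modules is Dyshko's [7], and the Möbius-function argument is that of [1, Section 5]. We give a proof for all rings and modules. The special role of finite simple modules appears for Artinian rings in [9].

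**Lemma 2.** *Let $M$ be a module and $n\ge1$. The following are equivalent.*

1. *There are a module $C$ and distinct multisets $\{U_1,\dots,U_n\}$ and $\{V_1,\dots,V_n\}$ of submodules such that every $C/U_i$ and $C/V_i$ embeds in $M$, and*
$$\sum_{i=1}^n1_{U_i}=\sum_{i=1}^n1_{V_i}.\tag{3.1}$$
2. *$n\ge\nu(M)$.*

*Proof.* Let $\mu$ denote the Möbius function of a submodule lattice. We first recall some standard facts.

Let $T$ be finite and simple, with $q=q_T$ and $d=d_T$. Taking annihilators gives an order-reversing bijection between the submodules of $T^r$ and the subspaces of $\operatorname{Hom}_S(T^r,T)\cong\mathbb F_q^r$. A tuple therefore generates $T^r$ exactly when its entries are linearly independent over $\mathbb F_q$. So $T^r$ is cyclic exactly when $r\le d$.

Also, $\mu(U,T^r)=(-1)^kq^{\binom k2}$ when $T^r/U\cong T^k$ [13, §3.10]. The $q$-binomial theorem gives
$$\sum_{U\subseteq T^{d+1}}|\mu(U,T^{d+1})|=2\prod_{j=1}^d(1+q^j).\tag{3.2}$$

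The submodule lattice of a finite semisimple module $W$ is the product of the lattices of its isotypic components. Hence $\mu(0,W)\ne0$, and $W$ is cyclic if all those components are.

**(2)⇒(1).** Choose $T$ attaining $\nu(M)$, and put $C=T^{d_T+1}$. Since $C$ is not cyclic, for every $y\in C$ we have
$$\sum_U\mu(U,C)1_U(y)=\sum_{U\supseteq Sy}\mu(U,C)=0.$$
Separate the positive and negative terms, counted with multiplicity. By evaluation at $0$ and (3.2), there are $\nu(M)$ of each. Add $n-\nu(M)$ copies of $C$ to each side. Every quotient of the semisimple module $C$ embeds in $C$, and hence in $M$.

**(1)⇒(2).** A *dependency* on a module $Y$ will mean a nonzero, finitely supported, integer-valued function $c$ on its submodules such that:

* $\sum_Uc(U)1_U=0$;
* $\sum_U|c(U)|\le2n$;
* $Y/U$ embeds in $M$ whenever $c(U)\ne0$.

By (1), a dependency exists. Its restriction to a submodule $W$ is defined by
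$$c_W(U')=\sum_{U\cap W=U'}c(U).$$
This is either zero or a dependency on $W$. By restricting to a maximal member of the support, we may assume that $c(Y)\ne0$.

We now reduce to finite $Y$. Let $Y_0$ be the intersection of the members of the support that have finite index in $Y$. By B. H. Neumann's lemma [12], a group is not a finite union of cosets of subgroups of infinite index. So each coset of $Y_0$ contains a point outside all infinite-index members of the support. The function
$$\sum_{[Y:U]<\infty}c(U)1_U$$
is constant on that coset and vanishes at that point. It is therefore identically zero. This gives a dependency on the finite module $Y/Y_0$.

Choose a dependency $c$ on a finite module $Y$ with $|Y|$ minimal. For every proper submodule $W$ we have $c_W=0$, and in particular $\sum_{U\supseteq W}c(U)=0$. Möbius inversion gives
$$c(U)=c(Y)\mu(U,Y),\qquad c(Y)\ne0.$$
The module $Y$ is not cyclic, since evaluation at a generator would give $c(Y)=0$.

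Let $J$ be the intersection of the maximal submodules of $Y$. Then $Y/J$ is semisimple. It is not cyclic, because a lift of a generator would lie in no maximal submodule of $Y$. Since $\mu(J,Y)\ne0$, the module $Y/J$ embeds in $M$. Being noncyclic, it has a direct summand $T^{d_T+1}$ for some finite simple $T$.

This summand embeds in $M$ and is also a quotient of $Y$. By (3.2),
$$2n\ge\sum_U|\mu(U,Y)|\ge2\prod_{j=1}^{d_T}(1+q_T^{\,j})\ge2\nu(M).\qquad∎$$

## 4. Extending support-preserving maps

The next statement is proved in [1, Theorem 4.1] for hierarchical posets. For other posets, [1, Theorem 4.2] proves the conclusion under stronger algebraic hypotheses. The hypotheses below are necessary by [1, Lemma 4.1].

**Lemma 3.** *Let $P$ be any finite poset. Suppose each $H_i$ is strong pseudo-injective and is $H_j$-injective for all $j>i$. Let $C\subseteq H$ be a submodule, and let $f:C\to H$ be a homomorphism with $\langle f(c)\rangle=\langle c\rangle$ for all $c$. Then $f$ extends to an automorphism $\varphi$ of $H$ with $\langle\varphi(x)\rangle=\langle x\rangle$ for all $x$.*

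*Proof.* Fix $i$. Let $p_i:H\to\prod_{j>i}H_j$ be the projection, and put $Z_i=C\cap\ker p_i$.

For $c\in Z_i$, the ideal $\langle c\rangle=\langle f(c)\rangle$ contains no $j>i$. Hence $c_i=0$ if and only if $f(c)_i=0$. So $c_i\mapsto f(c)_i$, for $c\in Z_i$, is a well-defined injective homomorphism on a submodule of $H_i$. Extend it to an automorphism $\alpha_i$ of $H_i$.

The map $c\mapsto f(c)_i-\alpha_i(c_i)$ on $C$ vanishes on $Z_i$, so it factors through $p_i(C)$. The module $H_i$ is injective relative to the finite direct sum $\prod_{j>i}H_j$ [11, Proposition 16.13]. Thus there is a homomorphism $\beta_i:\prod_{j>i}H_j\to H_i$ with
$$f(c)_i=\alpha_i(c_i)+\beta_i(p_i(c))\qquad(c\in C).$$

Define $\varphi(x)_i=\alpha_i(x_i)+\beta_i(p_i(x))$. This map extends $f$. It is triangular with invertible diagonal with respect to a linear extension of $P$, so it is an automorphism.

If $i\notin\langle x\rangle$, then $\varphi(x)_i=0$. If $i$ is maximal in $\langle x\rangle$, then $\varphi(x)_i=\alpha_i(x_i)\ne0$. Therefore $\langle\varphi(x)\rangle=\langle x\rangle$. ∎

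## 5. Proof of Theorem A

### 5.1 Necessity

Assume the MEP. Fact 2 and Theorem B give (M1) and (M2). Lemma 1 then describes $G$. In particular, $G$ induces the full symmetric group on each layer.

We repeatedly use the following principle.

> **(T)** If $g,g':N\to H$ are homomorphisms with $\operatorname{wt}g(y)=\operatorname{wt}g'(y)$ for all $y$, then a single $\lambda\in G$ satisfies $\langle g'(y)\rangle=\lambda\langle g(y)\rangle$ for all $y$.

Indeed, $g$ and $g'$ have the same kernel. So $g(y)\mapsto g'(y)$ is a well-defined weight-preserving homomorphism, and the MEP and Fact 1 apply. In the constructions below, all unspecified coordinates are zero.

**Condition (M3).** Suppose a layer $A$ with alphabet $M$ has $|A|\ge\nu(M)$. Take $C$ and submodules $U_i,V_i$ ($i\in A$) from Lemma 2. Choose $g,g':C\to H$, supported in $A$, whose $i$th coordinates have kernels $U_i$ and $V_i$ respectively.

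By (3.1), the supports of $g(c)$ and $g'(c)$ are subsets of $A$ of equal size. The two words therefore have equal weights. Now (T) gives $V_{\lambda(i)}=U_i$ for all $i\in A$, a contradiction.

**A consequence of (T).** By (C), we may regard one module $E\ne0$ as a submodule of every $H_i$.

> **(T′)** If $U\subseteq\Omega$ and $a,b\in({\downarrow}U)\setminus U$ lie in one layer, then some $\lambda\in G$ stabilizes ${\downarrow}U$ and sends $a$ to $b$.

To see this, for $(x,y)\in E^2$ let $g(x,y)$ have entry $x$ at every position of $U$ and entry $y$ at $a$. Define $g'$ in the same way with $b$ in place of $a$. If $x\ne0$, both words generate ${\downarrow}U$. If $x=0\ne y$, they generate ${\downarrow}a$ and ${\downarrow}b$, which have equal weights. Now apply (T).

Let $X$ be a bundle of height $s\ge2$ and width $n$, so that $n\ge2$. We always apply (T′) with $a=(1,1)$ and $b=(1,2)$. We write $\sigma$ for the permutation of $[n]$ induced by $\lambda$ on $X$.

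**The width is 2.** Suppose $n\ge3$.

If $R_{12}$ is inequality, apply (T′) to $U=\{(2,1),(2,3)\}$. We obtain $\sigma\{1,3\}=\{1,3\}$ and $\sigma(1)=2$, which is impossible.

If $R_{12}$ is equality, define $g,g':E^2\to H$ by their entries in the first three positions of $X_2$ and $X_1$:

| | $X_2$ | $X_1$ |
|---|---|---|
| $g(x,y)$ | $(x,y,0)$ | $(y,0,x)$ |
| $g'(x,y)$ | $(x,y,0)$ | $(0,x,y)$ |

For $(x,y)\ne0$, the ideals of these words have the following generators.

| Case | $\langle g(x,y)\rangle$ | $\langle g'(x,y)\rangle$ |
|---|---|---|
| $x\ne0,\ y\ne0$ | $(2,1),(2,2),(1,3)$ | $(2,1),(2,2),(1,3)$ |
| $x\ne0,\ y=0$ | $(2,1),(1,3)$ | $(2,1),(1,2)$ |
| $x=0,\ y\ne0$ | $(2,2),(1,1)$ | $(2,2),(1,3)$ |

In each row the two ideals lie in one $G$-orbit, so (T) applies. The first row forces $\sigma(3)=3$, and the second forces $\sigma(3)=2$. This contradiction proves that $n=2$.

**The height is 2.** Suppose $s\ge3$, and apply (T′) to $U=\{(3,1),(2,2)\}$. Since ${\downarrow}U\cap X_3=\{(3,1)\}$, we get $\sigma(1)=1$ as well as $\sigma(1)=2$, a contradiction.

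**Condition (M4)(a).** Suppose $z\notin X$ is above $X_1$ but not above $X_2$. Apply (T′) to $U=\{z,(2,1)\}$. By (B2), we have ${\downarrow}U\cap X_2=\{(2,1)\}$. This gives the same contradiction.

**Condition (M4)(b).** Suppose $L\subseteq M_1$ is a submodule and $\theta:L\to M_2$ is a homomorphism that is neither zero nor injective. On the module
$$N=\{(x,y)\in L^2:\theta(x)=\theta(y)\},$$
define $g$ and $g'$ as follows.

| | $X_2$ | $X_1$ |
|---|---|---|
| $g(x,y)$ | $(\theta(x),0)$ | $(x,y)$ |
| $g'(x,y)$ | $(\theta(x),0)$ | $(y,x)$ |

If $\theta(x)\ne0$, then $x$ and $y$ are both nonzero, so the two supports coincide. If $\theta(x)=0$, the supports are subsets of $X_1$ of equal size. Hence (T) applies.

Taking $(x,x)$ with $\theta(x)\ne0$ gives $\sigma(1)=1$. Taking $(x,0)$ with $0\ne x\in\ker\theta$ gives $\sigma(1)=2$. This contradiction completes the proof of necessity.

### 5.2 Sufficiency

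Assume (M1)–(M4). Let $C\subseteq H$ be a submodule, and let $f:C\to H$ be a weight-preserving homomorphism. Define
$$K_i=\{c\in C:i\notin\langle c\rangle\},\qquad K_i'=\{c\in C:i\notin\langle f(c)\rangle\}.$$
These are the kernels of $c\mapsto(c_j)_{j\ge i}$ and $c\mapsto(f(c)_j)_{j\ge i}$. By (M1), the ideals $\langle c\rangle$ and $\langle f(c)\rangle$ have equal profiles. Therefore
$$\sum_{i\in A}1_{K_i}=\sum_{i\in A}1_{K_i'}\qquad\text{for every layer }A.\tag{5.1}$$

We claim that some $\lambda\in G$ satisfies $K'_{\lambda(i)}=K_i$ for all $i$. By Lemma 1, we may construct $\lambda$ separately on each bundle $X$.

Let $F$ be the set of elements outside $X$ that lie above some element of $X$. By (B2) and (M4), every element of $F$ is above all of $X$. So $F$ is upward closed. It is also $G$-invariant, and hence is a union of layers. Equality of profiles now shows that $c$ vanishes on $F$ if and only if $f(c)$ does.

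Let $Z\subseteq C$ be the submodule of words vanishing on $F$. It contains $K_i$ and $K_i'$ for all $i\in X$.

**Case 1: $X$ has height 1.** Let $M$ be its alphabet. For $i\in X$,
$$K_i=\{c\in Z:c_i=0\},\qquad K_i'=\{c\in Z:f(c)_i=0\}.$$
Thus $Z/K_i$ and $Z/K_i'$ embed in $M$. By (5.1), (M3) and Lemma 2, the two multisets of kernels coincide. This gives the required permutation of $X$.

**Case 2: $X$ has height 2 and width 2.** Put $U_i=K_{(2,i)}$ and $V_i=K_{(1,i)}$, and define $U_i',V_i'$ likewise. Then
$$U_i=\{c\in Z:c_{(2,i)}=0\},\qquad V_i=\{c\in U_i:c_{(1,i)}=0\}.$$
So $Z/U_i$ embeds in $M_2$, and $U_i/V_i$ embeds in $M_1$. The same holds for the primed modules.

Since $2<\nu(H)$, equation (5.1) and Lemma 2, applied with $M=H$, give the multiset equalities
$$\{U_1,U_2\}=\{U_1',U_2'\},\qquad\{V_1,V_2\}=\{V_1',V_2'\}.$$

Suppose that no single permutation realizes both equalities. Then $U_1\ne U_2$ and $V_1\ne V_2$, and the two pairs $(U_i',V_i')$ are $(U_1,V_2)$ and $(U_2,V_1)$ in some order. Consequently, for **all** $i,j\in\{1,2\}$, we have $V_j\subseteq U_i$, and $U_i/V_j$ embeds in $M_1$.

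Choose $i\ne i'$ with $U_i\not\subseteq U_{i'}$, and choose $j\ne j'$ with $V_{j'}\not\subseteq V_j$. The natural map
$$U_i/V_j\longrightarrow Z/U_{i'}$$
is nonzero. Its kernel contains $(V_j+V_{j'})/V_j\ne0$. Its domain embeds in $M_1$ and its codomain embeds in $M_2$. This contradicts (M4)(b), and the claim is proved.

The claim says that $\langle f(c)\rangle=\lambda\langle c\rangle$ for every $c\in C$. By (M2), choose isomorphisms $\rho_i:H_i\to H_{\lambda(i)}$, and define $\psi(x)_{\lambda(i)}=\rho_i(x_i)$. Then $\psi$ is a weight-preserving automorphism, and $\langle\psi^{-1}f(c)\rangle=\langle c\rangle$ for all $c\in C$.

Lemma 3 extends $\psi^{-1}f$ to a weight-preserving automorphism $\varphi$. Then $\psi\varphi$ extends $f$. ∎

## 6. Consequences and examples

The first corollary extends [1, Theorem 6.4] to all weighted posets.

**Corollary 4.** *Let $S=\operatorname{Mat}_e(D)$ for a division ring $D$, and let all $H_i$ be nonzero. Then $H$ has the MEP if and only if the following hold.*

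1. *$(P,\omega)$ is bundled.*
2. *The modules $H_i$ have finite lengths, and these lengths are constant on layers.*
3. *Every bundle of height at least 2 has height 2 and width 2, satisfies (M4)(a), and has a simple module as its lower alphabet.*
4. *If $|D|=q<\infty$, every layer whose alphabet has length greater than $e$ has fewer than $\prod_{j=1}^e(1+q^j)$ elements.*

*Proof.* Every $S$-module is injective and is a direct sum of copies of the simple module $T=D^e$. In particular, (C) holds. A module is strong pseudo-injective exactly when it has finite length (see the proof of [1, Theorem 6.4]).

Condition (M4)(b) holds if $M_1$ is simple. Otherwise it fails, as a projection $T^2\to T$ shows. If $D$ is infinite, there is no finite simple module, so $\nu\equiv\infty$. If $|D|=q$, then $q_T=q$ and $d_T=e$. Now apply Theorem A. ∎

Taking $P$ to be an antichain and $\omega\equiv1$ gives the following.

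**Corollary 5.** *For any ring and any nonzero module $M$, the module $M^n$ has the MEP for Hamming weight if and only if $M$ is strong pseudo-injective and $n<\nu(M)$.*

For $H=\prod_i\mathbb F_q^{k_i}$, the pair $(P,\omega)$ *admits a MacWilliams identity* if, for linear codes $C$, the weight distribution of $C$ for the dual poset determines the $(P,\omega)$-weight distribution of $C^\perp$.

**Corollary 6.** *Let $H=\prod_i\mathbb F_q^{k_i}$ with all $k_i\ge1$. For every weighted poset, the following are equivalent.*

* *$(P,\omega)$ admits a MacWilliams identity.*
* *The weight partition is Fourier-reflexive.*
* *The linear isometry group is transitive on every sphere.*
* *$(P,\omega)$ is bundled, and $k_i$ is constant on layers.*

*Proof.* By [1, Theorem 6.5], transitivity is equivalent to statement (4) of Theorem B. The same theorem shows that (4) implies the MacWilliams identity, which in turn implies reflexivity. Theorem B closes the cycle. ∎

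Thus statements (2)–(6) of [1, Theorem 6.5] are equivalent with no hypothesis on $P$ or $\omega$.

**Example 7 (disjoint chains).** Let $P$ consist of $n$ disjoint chains with $s$ elements each, and give level $t$ the weight $(n+1)^{t-1}$. The weight of a word then encodes exactly its Niederreiter–Rosenbloom–Tsfasman shape. This weighted poset is always bundled. For a field $\mathbb F$, Theorem A shows that $\mathbb F^\Omega$ has the MEP exactly when $n=1$, $s=1$, or $n=s=2$.

For $n=s=2$, the MEP fails over the Frobenius ring $\mathbb Z/4$, because multiplication by 2 violates (M4)(b). So fields and finite Frobenius rings behave differently here, in contrast to the unweighted case [4].

**Example 8 (the MEP is not preserved by poset duality).** Consider the fence
$$a_1<a_2>z<b_2>b_1,$$
with $\omega(a_1)=\omega(b_1)=1$, $\omega(a_2)=\omega(b_2)=2$ and $\omega(z)=3$. Its bundles are $\{a_1,b_1,a_2,b_2\}$ and $\{z\}$. Its nine ideal profiles have the distinct weights $0,1,\dots,7,9$. By Theorem A, $\mathbb F^5$ has the MEP over every field.

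In the dual poset, $z$ is above the lower layer of the four-element bundle but not above its upper layer. Condition (M4)(a) fails, and so does the MEP.

**Scope.** Theorem A retains hypothesis (C), as do [1, Theorem 6.2(4) and Corollary 6.1(2)]. I make no claim about families of alphabets with no common nonzero submodule.
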